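\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eu}{\overline{E}}
\newcommand{\El}{\underline{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}

\title{Dynamical Morse entropy by retiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Put a molecule at each site of the lattice $\Gamma=\Z^3$. Suppose that the states of one molecule form a closed manifold $M$, and that neighbours interact through a smooth potential $f:M\times M\to\R$. In the cube $\Omega_i$ of side $2i$, the energy per site is the function
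$$
G_i(x)=\frac1{|\Omega_i|}\sum_{\gamma,\gamma'\in\Omega_i,\ |\gamma-\gamma'|=1} f(x_\gamma,x_{\gamma'}),
\qquad x\in M^{\Omega_i}.
$$
When its critical points are nondegenerate, there are at least $SB(M)^{|\Omega_i|}$ of them, where $SB$ denotes the sum of the Betti numbers. One would like to know at which energies they occur. Bertelson and Gromov \cite{BG} used cup products to define a concave function $b$, the homological entropy. It takes strictly positive values, and for every open interval $I$,
$$
\liminf_{i\to\infty}\frac1{|\Omega_i|}\ln\#\{x\ ;\ dG_i(x)=0,\ G_i(x)\in I\}\ \geq\ \sup_{c\in I}b(c).
\eqno{(*)}
$$
Their construction applies to any continuous function on a compact space with a product-like action of a tileable amenable group.

We give a short proof of their theorem in that generality (Theorem~\ref{main}). It rests on two arguments.
\begin{enumerate}
\item[-] Cover a large set by big tiles adapted to one energy, then cover a proportion $\alpha$ of these tiles again by small tiles adapted to another. The resulting inequality (Proposition~\ref{retile}) shows at once that the entropy exists, is independent of all choices, and is concave. It replaces the superadditive Ornstein--Weiss lemma of \cite{BG}, the midpoint inequality, and the passage from dyadic to real weights.
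\item[-] Count the cohomology classes supported below a level. At the first level where this count grows as fast as the whole cohomology, the entropy is at least that growth rate. This replaces the successive pigeonhole selections of degrees, levels, subspaces and subsequences.
\end{enumerate}
The Morse inequality is read off from the exact sequence of a pair, so no cycles have to be put in general position.

The definitions come from \cite{BG}, as does the content of Lemmas~\ref{product} and~\ref{dual}, which we reprove. The closest later work is that of Lopes and Sebastiani \cite{LS}, who treat $\Gamma=\Z^n$ and a Morse function of a single site. They measure a slice by the jump in the number of classes supported below a level, and bound this jump by an exact sequence. We borrow both ideas. For existence, concavity and positivity they follow the route of \cite{BG}. Obtaining an entropy from upper and lower growth rates on small convex sets is the method of Ruelle and Lanford \cite{L}. Mixing two kinds of blocks in fixed proportions is familiar from that method, and from time sharing in information theory.

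\section{Framework}

Let $\Gamma$ be an infinite countable group with a left-invariant metric $d$ whose balls are finite. For a finite set $\Omega\subset\Gamma$, let $\Int_R\Omega$ be the set of points whose closed $R$-ball lies in $\Omega$. Let $\partial_R\Omega$ be the set of points whose closed $R$-ball meets both $\Omega$ and its complement. A property holds for {\sl sufficiently invariant} sets if, for some $R$ and some $\eta>0$, it holds whenever $|\partial_R\Omega|<\eta|\Omega|$.

A sequence $(\Lambda_n)$ is {\sl F\o lner} if $|\partial_R\Lambda_n|/|\Lambda_n|\to0$ for every $R$. In that case $|\Lambda_n|\to\infty$, and the sets $\Int_R\Lambda_n$ form a F\o lner sequence with $|\Int_R\Lambda_n|/|\Lambda_n|\to1$.

A family of finite sets {\sl $\eps$-tiles} $\Lambda$ if some pairwise disjoint left translates of its members lie in $\Lambda$ and cover at least $(1-\eps)|\Lambda|$ points.

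\begin{dfn}
A F\o lner sequence is tiling if, for every $\eps>0$, each of its subsequences contains a finite family that $\eps$-tiles all sufficiently invariant sets. A group with such a sequence is tileable.
\end{dfn}

Cubes in $\Z^3$ are an example. We fix a tiling sequence $(\Omega_i)$, a compact $\Gamma$-space $X$, and a continuous function $f_o:X\to[0,1]$. Put
$$
S_\Omega(x)=\sum_{\gamma\in\Omega}f_o(\gamma^{-1}x),\qquad f_\Omega=S_\Omega/|\Omega|.
$$
Norms of functions are uniform norms.

Fix a field $F$ and let $H=H^*(X;F)$. Subalgebras are understood to be graded and to contain $1$. For a finite-dimensional subalgebra $A$, let $A_\Omega$ be the algebra generated by the translates $\gamma_*A$, $\gamma\in\Omega$. It has dimension at most $(\dim A)^{|\Omega|}$. Its degrees are at most $D_A|\Omega|$, where $D_A$ is the top degree of $A$.

\begin{dfn}
The action is product-like, relative to a subalgebra ${\cal A}\subset H$, if each finite-dimensional subalgebra $A\subset{\cal A}$ has a number $N(A)\ge0$ such that the cup product $A_\Omega\otimes A_{\Omega'}\to H$ is injective whenever $d(\Omega,\Omega')>N(A)$.
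\end{dfn}

We assume this from now on. The letters $A$ and $B$ denote finite-dimensional subalgebras of $\cal A$.

\begin{ex}\label{products}{\rm (Products)
Let $M$ be a closed connected manifold of dimension $m\ge1$, and let $\Gamma$ act on $X=M^\Gamma$ by shifts. Let $\pi_\Lambda:X\to M^\Lambda$ be the projection. Let $j_\Lambda:M^\Lambda\to X$ be the section that fills the other sites with a fixed point of $M$. Put $A^o=\pi_{\{id\}}^*H^*(M;F)$. By the K\"unneth formula, $\pi_\Lambda^*$ and $j_\Lambda^*$ identify $A^o_\Lambda$ with $H^*(M^\Lambda;F)$.

Take ${\cal A}=\bigcup_\Lambda A^o_\Lambda$. Every $A$ lies in $A^o_K$ for some ball $K$ about $id$, of radius $\rho$ say. Then $A_\Omega\subset A^o_{\Omega K}$, so we may take $N(A)=2\rho$. In particular $N(A^o)=0$.
}\end{ex}

\section{Homological measure of a window}

A class is {\sl supported} in an open set $O$ if it vanishes on an open neighbourhood of $X-O$. If $u$ and $v$ vanish on two open sets, then $uv$ vanishes on their union. Hence if $u$ is supported in $O$ and $v$ in $O'$, then $uv$ is supported in $O\cap O'$.

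A {\sl window} is a bounded open rectangle $W=J\times(s,t)\subset\R^2$. Its first coordinate is a degree and its second a level. We write $W'\Subset W$ if the closure of $W'$ lies in $W$. Given a finite-dimensional subalgebra $C\subset H$ and a continuous function $g$ on $X$, consider the graded spaces
\begin{align*}
U&=\{u\in C\text{ with degrees in }J\text{, supported in }\{g<t\}\},\\
V&=\{v\in C\text{ supported in }\{g>s\}\}.
\end{align*}

\begin{dfn}
The homological measure $\mu(C,g;W)$ is the rank of the map $U\to\Hom(V,H)$ given by the cup product.
\end{dfn}

The measure increases with $C$ and with $W$, and it is subadditive in $J$. Inclusions of sublevel and superlevel sets give
\begin{equation}\label{stable}
\mu\bigl(C,g;J\times(s,t)\bigr)\le\mu\bigl(C,g';J\times(s-\eps,t+\eps)\bigr)
\quad\text{if }\|g-g'\|\le\eps .
\end{equation}

\begin{lem}\label{product}
If the cup product $C\otimes C'\to H$ is injective, then
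$$
\mu(CC',g+g';W+W')\ \ge\ \mu(C,g;W)\,\mu(C',g';W').
$$
\end{lem}

\Pf Let $U_0\subset U$ and $U_0'\subset U'$ be graded complements to the kernels of the two maps, and identify $CC'$ with $C\otimes C'$. The spaces $U_0\otimes U_0'$ and $V\otimes V'$ satisfy the conditions on degrees and supports required for $g+g'$ and $W+W'$. So it suffices to show that no nonzero $w\in U_0\otimes U'_0$ annihilates $V\otimes V'$.

Write $w=\sum u_k\otimes u_k'$ in a homogeneous basis $(u'_k)$ of $U'_0$. Choose a homogeneous $v\in V$ with some $u_kv\ne0$. Then $wv=\sum\pm u_kv\otimes u'_k$ is a nonzero element of $C\otimes U_0'$. Write it as $\sum e_l\otimes w_l$ in a basis $(e_l)$ of $C$, and choose $v'\in V'$ with some $w_lv'\neq0$. Then $wvv'\ne0$.
\cqfd

\section{Homological entropy}

Call $R$ {\sl admissible} for $A$ if the $R$-interiors of disjoint finite sets are always more than $N(A)$ apart. Any $R\ge N(A)$ is admissible. Fix an admissible $R$, write $\wt\Omega=\Int_R\Omega$, and put
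$$
\mu_{A,\Omega}(W)=\mu\bigl(A_{\wt\Omega},\,S_\Omega;\,|\Omega|W\bigr).
$$
This number does not change when $\Omega$ is translated. For $W=(\ell-\nu,\ell+\nu)\times(c-\delta,c+\delta)$ it is the measure $b^{\ell,\nu}_{A,\Omega}(c,\delta)$ of \cite{BG}, where $N(A)/2$ plays the role of $R$.

Let $\Eu_A(W)$ and $\El_A(W)$ be the upper and lower limits of
$$
|\Omega_i|^{-1}\ln\mu_{A,\Omega_i}(W).
$$
They lie in $\{-\infty\}\cup[0,\ln\dim A]$.

\begin{dfn}
The homological entropy of $f_o$ is given by
$$
b_A(\ell,c)=\inf_{W\ni(\ell,c)}\Eu_A(W),\qquad b(\ell,c)=\sup_A b_A(\ell,c).
$$
We also put $b_A(c)=\sup_\ell b_A(\ell,c)$ and $b(c)=\sup_\ell b(\ell,c)$.
\end{dfn}

The function $b_A$ is upper semicontinuous because windows are open. It equals $-\infty$ unless $\ell\in[0,D_A]$, so the supremum over $\ell$ is attained. The interval $J_A=(-1,D_A+1)$ imposes no restriction on degrees, and
\begin{equation}\label{total}
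b_A(c)=\inf_{I\ni c}\Eu_A(J_A\times I).
\end{equation}
Indeed, $\le$ is immediate. Conversely, if $\beta>b_A(c)$, then finitely many windows with $\Eu_A<\beta$ cover $[0,D_A]\times\{c\}$. Subadditivity in the degree then gives $\Eu_A(J_A\times I)<\beta$ for small $I\ni c$.

Say that $W$ is {\sl occupied} (for $A$) if $\Eu_A(W_0)>-\infty$ for some $W_0\Subset W$. This is the case whenever $W$ contains a point where $b_A>-\infty$. Finally, the range of attainable levels has the endpoints
$$
c_-=\liminf_i\,\min f_{\Omega_i},\qquad c_+=\limsup_i\,\max f_{\Omega_i}.
$$

\begin{thm}[Bertelson--Gromov]\label{main}\hspace{1cm}
\begin{enumerate}
\item[(a)] One has $\El_A(W)=\Eu_A(W)$ for every occupied window, and $b_A(p)=\inf_{W\ni p}\El_A(W)$ for every $p\in\R^2$. The function $b_A$ depends neither on the tiling sequence nor on $R$.
\item[(b)] The functions $b_A(\ell,c)$ and $b(\ell,c)$ are concave, hence so are $b_A(c)$ and $b(c)$. For products, $b=b_{A^o}$.
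\item[(c)] Let $X=M^\Gamma$ with $M$ smooth, and let $G_i$ be Morse functions on $M^{\Omega_i}$ with $\|G_i\circ\pi_{\Omega_i}-f_{\Omega_i}\|\to0$. Let $\#_i(J\times I)$ count the critical points of $G_i$ with coindex in $|\Omega_i|J$ and value in $I$. For every window $W$ occupied for $A^o$,
$$
\liminf_{i\to\infty}\ |\Omega_i|^{-1}\ln\#_i(W)\ \ge\ \Eu_{A^o}(W)\ \ge\ \sup_W b .
$$
\item[(d)] Under generalized Poincar\'e duality (Condition~\ref{gpd}), $b$ takes a strictly positive value. Moreover $b(c)$ is positive on $(c_-,c_+)$, nonnegative at $c_\pm$, and $-\infty$ elsewhere. The condition holds for $X=M^\Gamma$ with $M$ orientable over $F$, and then $\max b=\ln SB(M)$.
\end{enumerate}
\end{thm}

For the crystal, take $f_o(x)=\sum_{|e|=1}f(x_0,x_e)$, after an affine change of the energy scale. Then $\|G_i\circ\pi_{\Omega_i}-f_{\Omega_i}\|=O(1/i)$. Part (c) with $J=(-1,m+1)$ gives $(*)$, which is trivial if the window is not occupied. As in \cite[\S8]{BG}, critical values are counted with multiplicity.

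\begin{rmk}{\rm
If $W$ is not occupied, the limit exists and equals $-\infty$ on every $W_0\Subset W$. So among the dilates of a window about its centre, at most one has no limit. The limit is asserted for all windows in \cite[\S7]{BG}, but Section~\ref{exception} shows that this exception does occur. It has no effect on the entropy.
}\end{rmk}

\section{Existence and concavity}

\begin{prop}\label{retile}
Let $W_0,W_1$ be windows with $E_k=\Eu_A(W_k)>-\infty$ for $k=0,1$. Let $0<\alpha<1$, and let $(1-\alpha)W_0+\alpha W_1\Subset W$. For every F\o lner sequence $(\Lambda_n)$ and every $R'\ge0$,
$$
\liminf_{n\to\infty}\frac1{|\Lambda_n|}\ln\mu\bigl(A_{\Int_{R'}\Lambda_n},\,S_{\Lambda_n};\,|\Lambda_n|W\bigr)\ \ge\ (1-\alpha)E_0+\alpha E_1 .
$$
\end{prop}

\Pf Fix a small $\eps>0$. For $k=0,1$, infinitely many of the sets $\Omega_i$ satisfy
$$
\ln\mu_{A,\Omega_i}(W_k)\ge(E_k-\eps)|\Omega_i|.
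$$
Call these sets, and their translates, tiles of type $k$. Choose a finite family ${\cal T}_1$ of type $1$ that $\eps$-tiles all sufficiently invariant sets. Among the $\Omega_i$ of type $0$ that are late enough to be $\eps$-tiled by ${\cal T}_1$, choose a finite family ${\cal T}_0$ that $\eps$-tiles all sufficiently invariant sets.

Let $\Lambda=\Lambda_n$ and $\Lambda'=\Int_{R'}\Lambda$. For large $n$, we can place disjoint translates of members of ${\cal T}_0$ in $\Lambda'$ so as to cover at least $(1-2\eps)|\Lambda|$ points, and each of them has at most $\eps|\Lambda|$ points. Select tiles one at a time until their total size is within $\eps|\Lambda|$ of $\alpha|\Lambda|$. Replace each selected tile by its $\eps$-tiling by ${\cal T}_1$. The tiles of types $0$ and $1$ now cover proportions $\alpha_0$ and $\alpha_1$ of $\Lambda$, where
$$
|\alpha_0-(1-\alpha)|\le3\eps,\qquad|\alpha_1-\alpha|\le2\eps,\qquad 1-\alpha_0-\alpha_1\le3\eps .
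$$

Let $Y$ be the union of the tiles. Their $R$-interiors lie in $\Lambda'$ and are more than $N(A)$ apart, so Lemma~\ref{product} applies to them one after another. Since windows are convex, it gives
$$
\ln\mu\bigl(A_{\Lambda'},S_Y;|\Lambda|(\alpha_0W_0+\alpha_1W_1)\bigr)\ \ge\ |\Lambda|\bigl(\alpha_0(E_0-\eps)+\alpha_1(E_1-\eps)\bigr).
$$
We have $\|S_\Lambda-S_Y\|\le3\eps|\Lambda|$. If $\eps$ is small enough in terms of $\alpha$ and the three windows, (\ref{stable}) therefore bounds the left side by $\ln\mu(A_{\Lambda'},S_\Lambda;|\Lambda|W)$. Let $n\to\infty$, then $\eps\to0$.
\cqfd

\noindent{\bf Proof of (a) and (b).} Take first $\Lambda_n=\Omega_n$ and $R'=R$. The proposition reads
\begin{equation}\label{key}
\El_A(W)\ge(1-\alpha)\Eu_A(W_0)+\alpha\Eu_A(W_1)
\quad\text{if }(1-\alpha)W_0+\alpha W_1\Subset W .
\end{equation}
With $W_0=W_1$ a small window about $p$, this shows that $\El_A$ and $\Eu_A$ define the same $b_A(p)$. With $W_0$ and $W_1$ small windows about two points, it shows that $b_A$ is concave.

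If $W$ is occupied, choose $W_0\Subset W$ with $\Eu_A(W_0)>-\infty$, and take $W_1=W$. There is a window $W'$ with $(1-\alpha)W_0+\alpha W\Subset W'\Subset W$. Applying (\ref{key}) to $W'$ and letting $\alpha\to1$ gives
\begin{equation}\label{inner}
\sup_{W'\Subset W}\El_A(W')=\El_A(W)=\Eu_A(W).
\end{equation}

Next let $B\supset A$, let $(\Lambda_n)$ be any tiling sequence, and let $R'$ be admissible for $B$. The proposition with $W_0=W_1$ shows that $b_A\le b_B$, where $b_B$ is computed from $(\Lambda_n)$ and $R'$. The case $B=A$ gives, by symmetry, independence of these choices. Any two of our subalgebras lie in a third, namely their product. So $b$ is the supremum of a directed family of concave functions, and is concave.

For products, let $A\subset A^o_K$ and take $R$ admissible and larger than the radius of $K$. Then $A_{\wt\Omega}\subset A^o_\Omega$. Computing $b_{A^o}$ with $R=0$, we get $b_A\le b_{A^o}$.
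\cqfd

\section{The Morse inequality}

We use the following fact from Morse theory \cite[\S3]{Mi}, applied to $-G$. Let $G$ be a Morse function on a closed manifold $Q$, let $s<t$ be regular values, and put $Q_a=\{G\ge a\}$. Then $\dim H^q(Q_s,Q_t;F)$ is at most the number of critical points of coindex $q$ with value in $(s,t)$.

\begin{lem}\label{morse}
In this situation, $\mu(H^*(Q;F),G;J\times(s,t))$ is at most the number of critical points with coindex in $J$ and value in $(s,t)$.
\end{lem}

\Pf A class that vanishes on $Q_s$ annihilates every class supported in $\{G>s\}$. So the measure is at most the dimension of the image of $U$ in $H^*(Q_s;F)$. Classes in $U$ vanish on $Q_t$. By exactness, their restrictions to $Q_s$ come from $\bigoplus_{q\in J}H^q(Q_s,Q_t;F)$.
\cqfd

\noindent{\bf Proof of (c).} Let $W'\Subset W=J\times I$, and write $\Omega=\Omega_i$. For large $i$, (\ref{stable}) provides regular values $s<t$ of $G_i$ in $I$ such that
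$$
\mu_{A^o,\Omega}(W')\le\mu\bigl(A^o_\Omega,\,G_i\circ\pi_\Omega;\,|\Omega|J\times(s,t)\bigr).
$$
The isomorphism $j_\Omega^*:A^o_\Omega\to H^*(M^\Omega;F)$ takes classes supported in $\pi_\Omega^{-1}(O)$ to classes supported in $O$. So the right side is at most the corresponding measure for $G_i$ on $M^\Omega$, which is at most $\#_i(W)$ by Lemma~\ref{morse}. The first inequality of (c) now follows from (\ref{inner}). The second holds by definition, since $b=b_{A^o}$.
\cqfd

\section{Poincar\'e duality and positivity}

\begin{cond}\label{gpd}{\rm
There are subalgebras $A\subset B$ with $\dim A\geq2$, and continuous maps $r_\Lambda:X\to X$ indexed by the finite subsets of $\Gamma$, such that
\begin{enumerate}
\item[(i)] $\gamma\circ r_\Lambda=r_{\gamma\Lambda}\circ\gamma$;
\item[(ii)] for each $\eta>0$, one has $\|f_o\circ r_\Lambda-f_o\|<\eta$ whenever $\Lambda$ contains a large enough ball about $id$;
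\item[(iii)] if $O$ is open and $u\in A_\Lambda$ does not vanish on $r_\Lambda^{-1}(O)$, then $uv\ne0$ for some $v\in B_\Lambda$ supported in $r_\Lambda^{-1}(O)$.
\end{enumerate}
}\end{cond}

The condition in \cite[\S11]{BG} implies this one. It asks for such a $B$ for every $A$, and for uniform monotone convergence of $r_\Lambda$ to the identity.

For products with $M$ orientable over $F$, take $A=B=A^o$ and $r_\Lambda=j_\Lambda\circ\pi_\Lambda$. Then (i) is clear, and (ii) is the uniform continuity of $f_o$. For (iii), write $u=\pi_\Lambda^*\bar u$. The class $\bar u$ does not vanish on the open set $O'=j_\Lambda^{-1}(O)\subset M^\Lambda$. Poincar\'e duality for $O'$ says that the pairing $H^*(O';F)\times H^*_c(O';F)\to F$ is nondegenerate \cite[Theorem 3.35]{Ha}. Extension by zero gives a class $\bar v$ on $M^\Lambda$, supported in $O'$, with $\bar u\bar v\neq0$. Take $v=\pi_\Lambda^*\bar v$.

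\medskip
Assume now Condition~\ref{gpd}, and define $\wt\Omega$ with an $R$ admissible for $B$.

\begin{lem}\label{dual}
Let $\eta>0$, and let $\Omega=\Omega_i$ with $i$ large. For any $-\infty\le s<t\le\infty$, if $u\in A_{\wt\Omega}$ does not vanish on $\{s<f_\Omega<t\}$, then $uv\ne0$ for some $v\in B_{\wt\Omega}$ supported in $\{s-\eta<f_\Omega<t+\eta\}$.
\end{lem}

\Pf Put $g=f_\Omega\circ r_{\wt\Omega}$. By (i), $(g-f_\Omega)(x)$ is the average over $\gamma\in\Omega$ of the terms
$$
\bigl(f_o\circ r_{\gamma^{-1}\wt\Omega}-f_o\bigr)(\gamma^{-1}x).
$$
By (ii), there is a $\rho$ such that these terms are less than $\eta/4$ in absolute value for $\gamma\in\Int_\rho\wt\Omega$. The other terms are bounded by $1$, and their proportion tends to $0$. Thus $\|g-f_\Omega\|<\eta/2$ for large $i$. Apply (iii) to $\{s-\eta/2<g<t+\eta/2\}$, which lies between the two sets in the statement.
\cqfd

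\noindent{\bf Proof of (d).} Put
$$
h=\liminf_i|\Omega_i|^{-1}\ln\dim A_{\wt\Omega_i}.
$$
Let $\beta$ be the size of a ball of radius $N(A)$. A maximal subset of $\wt\Omega_i$ with mutual distances greater than $N(A)$ has at least $|\wt\Omega_i|/\beta$ points. The product-like property thus gives $h\ge\beta^{-1}\ln\dim A>0$. For products, $h=\ln SB(M)$.

Let $n_i(t)$ be the dimension of the space of classes in $A_{\wt\Omega_i}$ supported in $\{f_{\Omega_i}<t\}$. Its growth rate
$$
\kappa(t)=\limsup_i|\Omega_i|^{-1}\ln n_i(t)
$$
is nondecreasing, equals $-\infty$ for $t\le0$, and is at least $h$ for $t>1$. Set
$$
c_*=\inf\{t\ ;\ \kappa(t)\ge h\},
$$
and let $s<c_*<t$ and $\eta>0$. A class that is not supported in $\{f_{\Omega_i}<s\}$ does not vanish on $\{f_{\Omega_i}>s-\eta\}$. By Lemma~\ref{dual}, for large $i$ it has a nonzero product with a class of $B_{\wt\Omega_i}$ supported in $\{f_{\Omega_i}>s-2\eta\}$. Hence
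$$
\mu_{B,\Omega_i}\bigl(J_B\times(s-2\eta,t)\bigr)\ \ge\ n_i(t)-n_i(s).
$$
Since $\kappa(s)<h\le\kappa(t)$, the right side has upper growth rate at least $h$. Letting $s,t\to c_*$ and $\eta\to0$, we obtain from (\ref{total})
$$
b_B(c_*)\ge h>0 .
$$
For products this gives $\max b=\ln SB(M)$, because $b=b_{A^o}\le\ln\dim A^o$.

It remains to find where $b(c)$ is positive. For $c\notin[c_-,c_+]$, small windows and large $i$, one of the spaces $U,V$ is zero, whatever the subalgebra. So $b(c)=-\infty$ there, and $c_*\in[c_-,c_+]$.

For infinitely many $i$, the set $\{f_{\Omega_i}>c_+-\eta\}$ is nonempty and $f_{\Omega_i}<c_++\eta$ everywhere. Lemma~\ref{dual}, applied to the class $1$, gives a nonzero $v$ supported in $\{f_{\Omega_i}>c_+-2\eta\}$. Pairing $u=1$ with $v$ shows that $b_B(c_+)\ge0$. Exchanging the roles of $u$ and $v$ shows that $b_B(c_-)\ge0$. By concavity and $b_B(c_*)>0$, the function $b_B$ is positive on $(c_-,c_+)$.
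\cqfd

\begin{rmk}{\rm
The same count gives the finite-dimensional identity of \cite[\S8]{BG}. In Lemma~\ref{morse}, suppose that $Q$ is orientable over $F$ and that $J$ contains all degrees. Let $n(t)$ be the dimension of the space of classes supported in $\{G<t\}$. Classes supported in $\{G<s\}$ annihilate $V$. Any other class is nonzero on $\{G>s-\eta\}$ for all $\eta>0$, hence on $\{G>s\}$ because $s$ is regular. By duality it does not annihilate $V$. The measure of $J\times(s,t)$ is therefore exactly $n(t)-n(s)$, and the measures of the critical levels add up to $SB(Q)$.
}\end{rmk}

\section{A window without a limit}\label{exception}

This example is not needed for the proof. It shows that the word ``occupied'' cannot be removed from Theorem~\ref{main}(a).

Let $\Gamma=\Z$, $M=S^1$, $A=A^o$ and $R=0$. Choose a continuous surjection $\varphi:S^1\to[0,1]$, and put
$$
f_o(x)=\tfrac12\bigl(1+\varphi(x_2)-\varphi(x_1)\bigr),\qquad W=(-1,2)\times(\tfrac12,1).
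$$
Let $\Omega_i$ be the integer interval $[-4i,4i]$, with the point $4i-3$ removed when $i$ is odd. This is an increasing tiling sequence.

For even $i$, the sum telescopes to
$$
2S_{\Omega_i}-|\Omega_i|=\varphi(x_{4i+2})-\varphi(x_{-4i+1}).
$$
Fixing $x_{4i+2}$ at a zero of $\varphi$ defines a slice on which $f_{\Omega_i}\le\frac12$. Restriction to this slice is injective on $A^o_{\Omega_i}$. Hence $V=0$ and the measure of $W$ is $0$.

For odd $i$, the sum has the additional terms $\varphi(x_{4i-2})-\varphi(x_{4i-1})$. The product of the fundamental classes at the sites $-4i+1$, $4i-2$ and $4i-1$ is supported in
$$
\{\varphi(x_{-4i+1})<\tfrac13,\ \ \varphi(x_{4i-2})>\tfrac23,\ \ \varphi(x_{4i-1})<\tfrac13\}\subset\{f_{\Omega_i}>\tfrac12\}.
$$
Multiplication by this product has rank $2^{|\Omega_i|-3}$ on $A^o_{\Omega_i}$. Also $U=A^o_{\Omega_i}$, since $f_{\Omega_i}<1$ everywhere. Thus $\El_A(W)=-\infty$, whereas $\Eu_A(W)=\ln2$. The superadditive lemma of \cite{BG} does not apply here, since it concerns nonnegative functions and the logarithm of the measure takes the value $-\infty$.

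\end{document}
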